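# The relation between the Kauffman and HOMFLY polynomials beyond torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Labastida–Pérez relation between the Kauffman and HOMFLY polynomials of torus knots is proved for a family of twisted torus knots of arbitrary braid index. No other family of twisted torus knots satisfies it generically. The closed 3-braids which satisfy it are classified. The Petrou–Hikami conjecture, that the relation is equivalent to the factorization of the Harer–Zagier transform, is shown to be true on three strands and false on four.

## 1. Introduction

Character expansions give closed formulas for the polynomial invariants of torus knots. By comparing two such formulas, Labastida and Pérez [1] found that the HOMFLY polynomial $P$ and the Dubrovnik version $Y$ of the Kauffman polynomial of a torus knot satisfy

$$P(a,z)=\tfrac12\big(Y(a,z)+Y(a,-z)\big)+\frac{z}{2(a-a^{-1})}\big(Y(a,z)-Y(a,-z)\big).\tag{1.1}$$

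They asked what happens for other knots, in particular for knots on a standard surface of genus two.

Petrou and Hikami [2] proved (1.1) for several families of hyperbolic knots. They also identified it with the vanishing of the two-crosscap BPS invariants of [3]. They conjectured that (1.1) holds exactly when the Harer–Zagier transform of $P$ factorizes, a property first observed for torus knots in [4]. In [5] they constructed factorizing knots from full twists, partial twists and Jucys–Murphy twists. In [6] they used characters of the Birman–Murakami–Wenzl algebra to prove (1.1) for the three-strand members of that family, and left the conjecture open on four or more strands.[^1]

[^1]: We recall another version of the abstract of [6] announcing four-strand counterexamples to one implication. We have not been able to consult it, and the version cited here states the problem as open.

Let $\delta_n=\sigma_1\cdots\sigma_{n-1}$ in the braid group $B_n$, and let $\Omega_n=\delta_n^n$ be the full twist. For coprime $n,m$ and $2\le r<n$, the twisted torus knot $T(n,m;r,j)$ is the closure of $\delta_n^m\Omega_r^j$. These knots lie on a standard genus-two surface [7]. Our main result is that

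$$\text{(1.1) holds for }T(n,m;n-1,j)\text{ for all }n,\text{ all }j,\text{ and all }m\equiv\pm1\!\!\pmod n .$$

These are the knots obtained from $\delta_n$ by the twists of [5], together with their mirror images. For $m>n$ and $j\ge0$ they have braid index $n$ [8], and they are hyperbolic when in addition $j$ is large [9]. The result is sharp: for every other $r$ or residue of $m$, the relation fails for generic numbers of twists.

We also prove the following about the conjecture.

* It is true for closed 3-braids, and the family above contains every closed 3-braid knot which satisfies (1.1).
* On four strands, (1.1) still implies factorization.
* The converse fails for infinitely many closed 4-braids, so the conjecture is false.

In sect. 2 we expand the difference between the two sides of (1.1) in characters. In sect. 3 we prove the main result. In sect. 4 we compare (1.1) with the Harer–Zagier transform and give the counterexamples. Sect. 5 contains final remarks. Our conventions, and the facts from representation theory that we quote, are listed in the Appendix as (A1)–(A6).

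## 2. Character expansion of the defect

Put $z=q-q^{-1}$ and

$$\bar P=\frac{a-a^{-1}}{z}\,P,\qquad \bar Y=\Big(1+\frac{a-a^{-1}}{z}\Big)Y .$$

Since $\bar Y(-a,-z)=\bar Y(a,z)$, relation (1.1) for a knot $K$ is equivalent to the vanishing of the *defect*

$$D_K=\tfrac12\big(\bar Y(a,z)-\bar Y(-a,z)\big)-\bar P(a,z).$$

This condition is invariant under mirror image.

For a function $f$ of $a$, let $\langle f\rangle_n=\frac12\big(f(a)+(-1)^nf(-a)\big)$. For $u$ in the Birman–Murakami–Wenzl algebra $C_n$, define

$$D_\lambda(u)=\langle d_\lambda\chi_\lambda(u)\rangle_n-\begin{cases}s_\lambda\chi_\lambda(u),&|\lambda|=n,\\ 0,&|\lambda|<n.\end{cases}$$

If $\beta\in B_n$ closes to a knot $K$, its writhe satisfies $w\equiv n-1\pmod 2$. Then (A2) gives $a^wD_K=\sum_\lambda D_\lambda(\beta)$. We call $\beta$ *balanced* if every $D_\lambda(\beta)$ vanishes. This property is preserved by conjugation and by multiplication by $\Omega_n^{\pm1}$.

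For $|\lambda|=n$, put $\eta_\lambda=\langle d_\lambda\rangle_n-s_\lambda$. By (A4), $\eta_\lambda$ is a signed sum of the $s_{\lambda/\nu}$ over nonempty self-conjugate diagrams $\nu$ of even size. Every such $\nu$ contains $(2,2)$, and the term $\nu=(2,2)$ is $-s_{\lambda/(2,2)}$. Therefore:

* $\eta_\lambda=0$ if $\lambda$ is a hook, and $\eta_{(2,2)}=-1$.
* If $\lambda$ is not a hook, the limit of $\eta_\lambda$ for $a=q^N$, $q\to1$, is a nonzero polynomial in $N$, of degree $n-4$.

Together with (A5), this shows that $\delta_n^m$ is balanced when $(n,m)=1$. This is the theorem of [1].

Let $r<n$, and let $\Pi_\mu$ be the minimal central idempotents of $C_r$. For a fixed $\beta\in B_n$ set

$$F(\mu,\lambda)=\chi_\lambda(\beta\Pi_\mu),\qquad E(\mu,\lambda)=D_\lambda(\beta\Pi_\mu).$$

If $|\lambda|=n$, then $F(\mu,\lambda)\in\mathbb Q(q)$ and $E(\mu,\lambda)=\eta_\lambda F(\mu,\lambda)$. The eigenvalues $\theta_\mu$ of $\Omega_r$ and $\theta_\lambda$ of $\Omega_n$ are even in $a$, so

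$$D_\lambda(\beta\,\Omega_r^j\Omega_n^l)=\sum_\mu E(\mu,\lambda)\,\theta_\mu^j\theta_\lambda^l .\tag{2.1}$$

Now take $r=n-1$. Only pairs $(\mu,\lambda)$ which differ by one box contribute, and we call them *edges*. The Jucys–Murphy braid

$$L_n=\Omega_n\Omega_{n-1}^{-1}=\sigma_{n-1}L_{n-1}\sigma_{n-1}$$

acts on $V_\mu\subset V_\lambda$ by the scalar $\xi(\mu,\lambda)=\theta_\lambda/\theta_\mu$.

**Proposition 2.1.** *Let $\beta=\gamma\sigma_{n-1}$ with $\gamma\in B_{n-1}$. For $\epsilon=0,1$,*

$$\sum_\mu E(\mu,\lambda)\,\xi(\mu,\lambda)^{-\epsilon}=D_\lambda(\beta L_n^{-\epsilon}),\tag{2.2}$$

$$\sum_\lambda E(\mu,\lambda)\,\xi(\mu,\lambda)^{-\epsilon}=a^{1-2\epsilon}D_\mu(\gamma L_{n-1}^{-\epsilon}).\tag{2.3}$$

**Proof.** Equation (2.2) is a case of (2.1). The left side of (2.3) is $\sum_\lambda D_\lambda(\beta L_n^{-\epsilon}\Pi_\mu)$, and

$$\beta L_n^{-\epsilon}=\gamma L_{n-1}^{-\epsilon}\sigma_{n-1}^{1-2\epsilon}.$$

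Apply the Markov property of both traces in (A2), and use $\langle a^{\pm1}f\rangle_n=a^{\pm1}\langle f\rangle_{n-1}$. ∎

## 3. The relation for twisted torus knots

**Theorem 3.1.** *Let $(n,m)=1$ and $2\le r<n$. Consider the knots $T(n,m+nl;r,j)$ with $j,l\in\mathbb Z$.*

*(a) If $r=n-1$ and $m\equiv\pm1\pmod n$, all of them satisfy (1.1). Moreover, the braids $\delta_n\Omega_{n-1}^j\Omega_n^l$ are balanced.*

*(b) In every other case, the pairs $(j,l)$ for which (1.1) holds lie on finitely many straight lines.*

The line $j=0$ consists of torus knots, so exceptional lines do occur in (b). The proof occupies the rest of this section. Mirror image changes the signs of $m,j,l$, and adding $n$ to $m$ shifts $l$. We may therefore assume $1\le m<n/2$.

### 3.1 Proof of (a)

Take $\beta=\delta_n$, and write $F_n$ for the corresponding $F$.

We first show that **$F_n(\mu,\lambda)=0$ unless both $\mu$ and $\lambda$ are hooks**, counting the empty diagram as a hook. This is clear for $n\le3$, and we proceed by induction.

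On $V_\mu\subset V_\lambda$, the operator $\Pi_\mu\sigma_{n-1}\Pi_\mu$ commutes with $C_{n-2}$. The branching rule has no multiplicities, so this operator is a linear combination of the central idempotents $\Pi_\nu$ of $C_{n-2}$. Since $\delta_n=\delta_{n-1}\sigma_{n-1}$, it follows that $F_n(\mu,\lambda)$ is a linear combination of the $F_{n-1}(\nu,\mu)$. Hence it vanishes if $\mu$ is not a hook.

Suppose that $\lambda$ is not a hook. At most one of its neighbours $\mu$ is a hook, namely the one obtained by removing the box in position $(2,2)$. For that neighbour,

$$F_n(\mu,\lambda)=\sum_{\mu'}F_n(\mu',\lambda)=\chi_\lambda(\delta_n)=0$$

by (A5). This completes the induction.

Next, $\delta_nL_n^{-1}=\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}$ is conjugate to $\delta_n^{-1}$, and similarly on $n-1$ strands. So the four braids on the right sides of (2.2) and (2.3) are balanced. At every diagram, whether it plays the role of $\mu$ or of $\lambda$, we obtain

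$$\sum E=0,\qquad\sum E\,\xi^{-1}=0,\tag{3.1}$$

where the sums run over the edges at that diagram.

Suppose that $E$ is not identically zero. Among the endpoints of edges with $E\ne0$, choose a diagram $\nu$ of maximal size. It is a hook, and by maximality each of its nonzero edges removes a box from it. A hook has at most two removable boxes. Their contents are different, so by (A3) the corresponding values of $\xi$ are different. The system (3.1) then forces $E=0$ on these edges, which is a contradiction.

Thus $E=0$ on all edges, and (a) follows from (2.1).

### 3.2 Proof of (b) for $r\le n-2$

Take $\beta=\delta_n^m$, and suppose that the solutions $(j,l)$ do not lie on finitely many lines.

Sum (2.1) over $\lambda$, collect the terms with the same pair $(\theta_\mu,\theta_\lambda)$, and clear denominators. If some collected coefficient is nonzero, the sum can vanish only when monomials from two different terms coincide. This confines $(j,l)$ to finitely many lines. Hence all the collected coefficients vanish.

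The diagrams with $|\lambda|=n$ are exactly those for which $\theta_\lambda$ does not involve $a$. Let $\mu$ be a diagram with $r$ boxes whose total content is shared by no other such diagram. Then, for every integer $c$,

$$\sum_{|\lambda|=n,\ c(\lambda)=c}F(\mu,\lambda)\,\eta_\lambda=0.\tag{3.2}$$

So far the argument applies to every $r<n$. We will use the fact that $c(\lambda)$ increases strictly along the dominance order.

Let $r\le n-2$ and $\mu=(1^r)$. In (3.2) put $a=q^N$ and let $q\to1$. Then $\beta$ becomes an $n$-cycle $g$, and $\Pi_\mu$ becomes the antisymmetrizer of $S_r$.

Let $\rho\in S_r$ be the first-return map of $g$ to $\{1,\dots,r\}$, and let $\ell_1,\dots,\ell_r$ be the return times. For $\pi\in S_r$, the cycles of $g\pi$ correspond to the cycles $C$ of $\pi\rho$ and have lengths $\ell(C)=\sum_{i\in C}\ell_i$. The Frobenius formula gives

$$\sum_\lambda F(\mu,\lambda)\big|_{q=1}S_\lambda=\frac{(-1)^{r-1}}{r!}\sum_{\tau\in S_r}\operatorname{sgn}(\tau)\prod_{C\text{ cycle of }\tau}p_{\ell(C)} .$$

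The last sum equals $\sum x_{i_1}^{\ell_1}\cdots x_{i_r}^{\ell_r}$, taken over distinct indices. It is therefore a positive multiple of the monomial symmetric function $\mathsf m_\ell$, where $\ell$ is the partition formed by the $\ell_i$. Recall that $\mathsf m_\ell$ is $S_\ell$ plus a combination of Schur functions lower in dominance order.

If $\ell$ is not a hook, then the limit of (3.2) with $c=c(\ell)$ has exactly one nonzero term. This is impossible.

If $\ell$ is a hook, then $\ell=(k,1^{r-1})$ with $k=n-r+1\ge3$. Every diagram strictly below $\ell$ is dominated by $\nu=(k-1,2,1^{r-2})$, which is not a hook. The coefficient of $S_\nu$ in $\mathsf m_\ell$ is therefore minus the Kostka number $K_{\ell\nu}$, and this is nonzero. Taking $c=c(\nu)$ gives the same contradiction.

### 3.3 Proof of (b) for $r=n-1$

Now $1<m<n/2$, so $n\ge5$. Take $\mu=(n-2,1)$ and $\lambda=(n-2,2)$. No other diagram with $n-1$ boxes has the total content of $\mu$, and $\lambda$ dominates every diagram with $n$ boxes that is not a hook. Thus (3.2) forces $F(\mu,\lambda)=0$. We show that this is false to first order in $h=q-1$.

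Modulo $h^2$, the assignment $\sigma_i\mapsto(i\ i{+}1)+h$ identifies the Hecke algebra with the group algebra of $S_n$. The identification is compatible with the inclusions in $n$, and hence with the idempotents $\Pi_\mu$.

Label the points by $\mathbb Z/n$, with $n=0$. Let $t(x)=x+1$ and $X_i=\sum_{k\ne i}(i\ k)$. Then $\delta_n\mapsto t(1+hX_0)$, and so

$$\delta_n^m\mapsto g\Big(1+h\sum_{i\in I}X_i\Big),\qquad g=t^m,\qquad I=\{0,-1,\dots,1-m\}.$$

Let $\chi$ be the character of $S_n$ on $V_\lambda$. Let $Q_i$ be the projector onto the component of type $\mu$ for the stabilizer of $i$. The removable boxes of $\lambda$ have contents $0$ and $n-3$, so $X_i=(n-3)(1-Q_i)$ on $V_\lambda$.

We have $\chi(g)=0$. Moreover, $\chi(gX_i)$ does not depend on $i$, and $\sum_iX_i$ is central. Hence $\chi(gQ_i)=0$ for all $i$, and

$$F(\mu,\lambda)\equiv-h(n-3)\sum_{i\in I\setminus\{0\}}\chi(gQ_iQ_0)\pmod{h^2}.\tag{3.3}$$

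Project the basis of the permutation module on unordered pairs orthogonally onto $V_\lambda$. This gives vectors $v_{xy}=v_{yx}$ with $\sum_{y\ne x}v_{xy}=0$. These relations determine the inner products up to scale. We normalize them to be

$$(n-2)(n-3),\qquad-(n-3),\qquad2$$

for pairs with two, one and no common points respectively. Then

$$\sum_{x\ne i}(v_{ix},\cdot)\,v_{ix}=(n-1)(n-3)\,Q_i,$$

and therefore

$$(n-1)^2(n-3)^2\chi(gQ_iQ_0)=\sum_{x\ne i,\ y\ne0}(v_{ix},v_{0y})\,(v_{0y},v_{i+m,x+m}).\tag{3.4}$$

Since $2m<n$, every $i\in I\setminus\{0\}$ satisfies $i\ne0,\pm m,-2m$. With Kronecker symbols, the second factor in (3.4) is

$$2-(n-1)\big(\delta_{y,x+m}+\delta_{x,-m}+\delta_{y,i+m}\big)+(n-1)(n-2)\,\delta_{x,-m}\,\delta_{y,i+m}.$$

The terms which do not involve both $x$ and $y$ sum to zero. So (3.4) equals

$$-(n-1)\sum_{x\ne i,-m}(v_{ix},v_{0,x+m})+(n-1)(n-2)\,(v_{i,-m},v_{0,i+m}).$$

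In the sum, the two pairs meet only for $x=0$ and $x=i-m$. Its value is thus $-2(n-3)+2(n-4)=-2$. The last inner product is $2$. Hence (3.4) equals $2(n-1)^2$, and (3.3) becomes

$$F(\mu,\lambda)\equiv-\frac{2(m-1)}{n-3}\,h\pmod{h^2}.$$

This is nonzero, which completes the proof of Theorem 3.1. ∎

## 4. The relation and the Harer–Zagier transform

Write $\bar P_N$ for $\bar P$ at $a=q^N$, so that $J(q)=\bar P_2$ is the unnormalized Jones polynomial. The Harer–Zagier transform of a knot is

$$Z(x)=\sum_{N\ge0}\bar P_N\,x^N .$$

Following [2], we say that $Z$ *factorizes* if $Z(x)/x$ is a quotient of products of factors $1-xq^k$ with $k\in\mathbb Z$.

Write $\bar P=\sum_{i=0}^kA_i(q)\,a^{e+2i}$, allowing some of the $A_i$ to be zero. For a closed $n$-braid we can take $k=n$ and $e=-w-n$. Since $\bar P_0=0$ and $\bar P_1=1$,

$$Z(x)=\frac{x\,R(x)}{\prod_{i=0}^k(1-xq^{e+2i})},\qquad R(0)=1,\qquad\deg R\le k-1 .$$

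Thus $Z$ factorizes if and only if $R$ is a product of factors $1-xq^u$. Put

$$W=\sum_{i=0}^kq^{e+2i},\qquad\Phi=\prod_{i=0}^kq^{e+2i},\qquad U=W-J .$$

The coefficient of $x$ in $R$ is $-U$.

As $\bar P$ is odd in $z$, we have $A_i(q^{-1})=-A_i(q)$. Together with $\sum_i A_i=0$, this shows that $Z=\sum_iA_i/(1-xq^{e+2i})$ is invariant under $(x,q)\mapsto(x^{-1},q^{-1})$. For $k=4$ this symmetry gives

$$R(x)=1-U(q)\,x+\Phi\,U(q^{-1})\,x^2-\Phi\,x^3 .\tag{4.1}$$

In that case, $Z$ factorizes whenever $U$ is a sum of three powers of $q$ whose product is $\Phi$.

### 4.1 A necessary condition

**Theorem 4.1.** *Every knot which satisfies (1.1) satisfies*

$$\bar P_3=\tfrac12\big(J(q)^2+J(q^2)\big).\tag{4.2}$$

*If moreover $P$ has breadth at most $6$ in $a$, in particular if the braid index is at most four, then $Z$ factorizes.*

**Proof.** The Kauffman bracket with $A=q$ satisfies the Dubrovnik relations with $a=-q^3$. The square of the bracket with $A^2=q$ satisfies them with $a=q^3$. This gives the known specializations [10, Prop. 16.6]

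$$\bar Y(-q^3,z)=-J(q^2),\qquad\bar Y(q^3,z)=J(q)^2 .$$

So (4.2) is the equation $D_K=0$ at $a=q^3$.

Under the hypothesis on the breadth we may take $k=4$. By (4.1), the coefficient of $x^3$ in $Z$ is

$$\bar P_3=\tfrac12\big(W(q)^2+W(q^2)\big)-UW+\Phi\,U(q^{-1}).$$

Substituting $J=W-U$ in (4.2), we obtain

$$\tfrac12\big(U(q)^2-U(q^2)\big)=\Phi\,U(q^{-1}).\tag{4.3}$$

Write $U=\sum_{i=1}^sb_iq^{u_i}$ with $u_1>\dots>u_s$ and nonzero integers $b_i$. Their sum is $U(1)=5-2=3$.

The highest exponent on the left of (4.3) is $u_1+u'$, where $u'=u_2$ if $b_1=1$ and $u'=u_1$ otherwise. The lowest is $u_s+u''$, where $u''=u_{s-1}$ if $b_s=1$ and $u''=u_s$ otherwise. The right side has breadth $u_1-u_s$, so $u'=u''$.

This leaves only the coefficient lists $(3)$, $(1,2)$, $(2,1)$ and $(1,1,1)$. In each case $U$ is a sum of three powers of $q$, and (4.3) says that their product is $\Phi$. ∎

### 4.2 Three strands

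**Theorem 4.2.** *Let $\beta\in B_3$ close to a knot. The following are equivalent:*

*(i) relation (1.1) holds;*

*(ii) $Z$ factorizes;*

*(iii) $\beta$ is conjugate to $\sigma_1^{2j+1}\sigma_2\,\Omega_3^l$ for some $j,l\in\mathbb Z$.*

**Proof.** Theorem 3.1 gives (iii) ⇒ (i), which was first proved in [6]. Theorem 4.1 gives (i) ⇒ (ii).

Assume (ii), and take $k=3$. By (A2),

$$U=-q^{-2w}(q+q^{-1})\,\chi_{(2,1)}(\beta).$$

This must be a sum of two powers of $q$. Hence all nonzero coefficients of $\chi_{(2,1)}(\beta)$ are $\pm1$.

By Murasugi's classification [11], a 3-braid which closes to a knot is conjugate to a power of $\Omega_3$ times one of

$$\sigma_1\sigma_2,\qquad\sigma_1^3\sigma_2,\qquad\sigma_1^{k_1}\sigma_2^{-r_1}\cdots\sigma_1^{k_b}\sigma_2^{-r_b}\quad(b,k_i,r_i\ge1).$$

Only the last type needs attention. Put $q=iu$. On $V_{(2,1)}$ the full twist acts trivially, and in a suitable basis

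$$\sigma_1=iM_+,\qquad\sigma_2^{-1}=-iM_-,\qquad M_+=\begin{pmatrix}u&1\\0&u^{-1}\end{pmatrix},\qquad M_-=\begin{pmatrix}u&0\\1&u^{-1}\end{pmatrix}.$$

Let $\kappa=\sum(k_i+r_i)$. The trace of $\prod M_+^{k_i}M_-^{r_i}$ has nonnegative coefficients. Each of the $b$ adjacent pairs $M_+M_-$ contributes $u^{\kappa-2}$ through its off-diagonal entries. Hence $b=1$.

The trace is then $u^\kappa+u^{-\kappa}+[k_1]_u[r_1]_u$, which has a coefficient at least $2$ unless $k_1=1$ or $r_1=1$. Now $\sigma_1\sigma_2^{-r_1}$ is conjugate to $\sigma_1^{-r_1}\sigma_2$, and $\Omega_3\sigma_1^{k_1}\sigma_2^{-1}$ is conjugate to $\sigma_1^{k_1+4}\sigma_2$. The exponent of $\sigma_1$ is odd because the closure is a knot. This proves (iii). ∎

### 4.3 Four strands

Let $\{l\}=(q^{2l}-q^{-2l})/(q^2-q^{-2})$.

**Proposition 4.3.** *Let $\gamma\in B_3$ be such that both $\gamma$ and $\gamma\sigma_1^2$ satisfy condition (iii) of Theorem 4.2. Put $f=\chi_{(2,1)}(\gamma\sigma_1)$, and let $f'$ be the part of $\chi_{(1)}(\gamma\sigma_1)$ which is even in $a$. The closure $K$ of $\gamma\sigma_3\Omega_3^j\Omega_4^l$ satisfies*

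$$\begin{aligned}a^wD_K={}&f\,\big(-1+a^{-2l}\{l+1\}-a^{-2l-2}\{l\}\big)\\&+f'a^{-2j-2l}\big(a^2\{l\}-\{l+1\}+a^{-2l}\big).\end{aligned}\tag{4.4}$$

**Proof.** Take $\beta=\gamma\sigma_3$. By (2.1),

$$a^wD_K=\sum_\mu\theta_\mu^{j+l}G_\mu(l),\qquad G_\mu(l)=\sum_\lambda E(\mu,\lambda)\,\xi(\mu,\lambda)^l .$$

The braids $\gamma$ and $\gamma L_3^{-1}=\gamma\sigma_1^2\Omega_3^{-1}$ are balanced by Theorem 3.1. So (2.3) gives $G_\mu(0)=G_\mu(-1)=0$.

If $\lambda$ is a hook with four boxes, then $E(\mu,\lambda)=0$. By (A6), we also have $E((2,1),(2,2))=-f$ and $E((1),\emptyset)=f'$. The only other edges end at $\lambda=(2)$ or $\lambda=(1,1)$.

For $\mu=(3)$ and $\mu=(1^3)$ there is just one such edge, so $G_\mu=0$. For the other two diagrams, (A3) gives

$$G_{(2,1)}(l)=-f+a^{-2l}\big(\alpha q^{2l}+\alpha'q^{-2l}\big),\qquad G_{(1)}(l)=f'a^{-2l}+\alpha''q^{2l}+\alpha'''q^{-2l}.$$

The conditions at $l=0$ and $l=-1$ determine the four coefficients. Since $\theta_{(2,1)}=1$ and $\theta_{(1)}=a^{-2}$, the result is (4.4). ∎

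**Theorem 4.4.** *Let $K_k$ be the closure of*

$$\sigma_1^{-1}\sigma_2\sigma_3\;\Omega_3^{-2k}\,\Omega_4^{3k+1}.$$

*The Harer–Zagier transform of $K_k$ factorizes for every integer $k$. Relation (1.1) fails for $K_k$ whenever $k\ne0,-1$. The knots $K_k$ with $k\ge1$ are pairwise distinct.*

**Proof.** Put $j=-2k$ and $l=3k+1$. Then $6j+4l=4$, and the writhe is $w=8l+5$. Let $\beta$ be the braid in the statement and $\gamma=\sigma_1^{-1}\sigma_2$.

The braid $\gamma\sigma_1^2$ is conjugate to $\sigma_1\sigma_2$, so Proposition 4.3 applies. The braid $\gamma\sigma_1$ is conjugate to $\sigma_2$, so $f=f'=z$.

Apart from its first term $-z$, the right side of (4.4) involves $a$ only with the exponents

$$-6k-2,\quad-6k-4,\quad-2k,\quad-2k-2,\quad-8k-4 .$$

None of these is zero if $k\ne0,-1$, and then $D_{K_k}\ne0$. For $k\ge1$ the breadth of $D_{K_k}$ in $a$ is $8k+4$, which distinguishes these knots.

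It remains to compute $U$. The standard tableaux of shape $(3,1)$ have content sequences $(0,1,2,-1)$, $(0,1,-1,2)$ and $(0,-1,1,2)$. By (A3) and (A6),

$$[3]\,\chi_{(3,1)}(\beta)=-q^{4l}\Big(q^{6j-3}+\frac1{[2]}+\frac{q^4[3]}{[2]}\Big)=-q-q^{4l+1}-q^{4l+5}.$$

Also $\chi_{(2,2)}(\beta)=f=q-q^{-1}$. By (A2),

$$J=q^{-2w}\big(q^w[5]+[3]\,\chi_{(3,1)}(\beta)+\chi_{(2,2)}(\beta)\big),$$

while $W=q^{-w}[5]$ and $\Phi=q^{-5w}$. Therefore

$$U=q^{-2w}\big(q^{-1}+q^{4l+1}+q^{4l+5}\big).$$

The product of these three powers of $q$ is $q^{-6w+8l+5}=\Phi$. By (4.1), $Z$ factorizes. ∎

Proposition 4.3 also gives a further family of solutions of (1.1). Take $\gamma=\sigma_1^{-1}\sigma_2^{-2}\sigma_1\sigma_2^{-1}\sigma_1^{-1}$, the braid used in [2] to generate $10_{128}$ and $12n_{318}$. The braids $\gamma$, $\gamma\sigma_1$ and $\gamma\sigma_1^2$ are conjugate to

$$\Omega_3^{-1}\sigma_1^3\sigma_2^{-1},\qquad(\sigma_1\sigma_2\sigma_1)^{-1},\qquad\sigma_1^{-3}\sigma_2$$

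respectively. In particular $(\gamma\sigma_1)^2=\Omega_3^{-1}$. So $\gamma\sigma_1$ has eigenvalues $\pm a$ on $V_{(1)}$. On $V_{(2,1)}$ its square is $1$ and its determinant is $-1$. Hence $f=f'=0$, and (1.1) holds for the closures of all the braids $\gamma\sigma_3\Omega_3^j\Omega_4^l$.

## 5. Conclusions and prospects

Relation (1.1) holds for hyperbolic knots of every braid index $n\ge3$. Theorem 3.1 identifies exactly the families of twisted torus knots on which it holds identically, and Theorem 4.2 gives a complete classification on three strands. The conjecture of [2] holds on three strands and fails on four.

Two questions remain. First, we have not determined the exceptional pairs $(j,l)$ in Theorem 3.1(b). Second, we do not know whether (1.1) implies factorization when the breadth of $P$ in $a$ exceeds $6$. Since $\bar P_2=J$, factorization forces $\bar P_N$ to be the $(N-1)$-th symmetric power of $J$, regarded as a virtual character, for every $N\ge1$. Equation (4.2) proves this for $N=3$ and all knots satisfying (1.1). The cases $N\ge4$ are open.

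## Appendix. Conventions and representation theory

We put $[k]=[k]_q=(q^k-q^{-k})/(q-q^{-1})$. The box in row $i$ and column $j$ of a Young diagram has content $j-i$, and the total content $c(\lambda)$ is the sum of the contents of $\lambda$. The Schur functions are denoted by $S_\lambda$ and the power sums by $p_k$. The HOMFLY skein relation is $aP_+-a^{-1}P_-=zP_0$. In $C_n$ we have $\sigma_i-\sigma_i^{-1}=z(1-e_i)$ and $\sigma_ie_i=a^{-1}e_i$.

**(A1) Modules** [12, 13]. Over $\mathbb Q(a,q)$ the algebra $C_n$ is split semisimple. Its simple modules $V_\lambda$, with characters $\chi_\lambda$, are indexed by the diagrams with $n,n-2,\dots$ boxes. The restriction of $V_\lambda$ to $C_{n-1}$ contains once each $V_\mu$ with $|\mu|\le n-1$ such that $\mu$ differs from $\lambda$ by one box, and nothing else. The modules with $|\lambda|=n$ are those of the Hecke algebra. They are defined over $\mathbb Q(q)$ and specialize at $q=1$ to those of $S_n$.

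**(A2) Traces** [13, 14]. For the closure of $\beta\in B_n$, of writhe $w$,

$$\bar Y=a^{-w}\sum_\lambda d_\lambda\chi_\lambda(\beta),\qquad\bar P=a^{-w}\sum_{|\lambda|=n}s_\lambda\chi_\lambda(\beta).$$

Each of the two sums defines a trace with the Markov property: $\operatorname{Tr}_n(u\sigma_{n-1}^{\pm1})=a^{\pm1}\operatorname{Tr}_{n-1}(u)$ for $u\in C_{n-1}$.

**(A3) Full twist** [15]. The braid $\Omega_n$ acts on $V_\lambda$ by $\theta_\lambda=a^{|\lambda|-n}q^{2c(\lambda)}$.

**(A4) Quantum dimensions.** We write $s_{\lambda/\nu}$ for the value of $S_{\lambda/\nu}$ at $p_k=(a^k-a^{-k})/(q^k-q^{-k})$. It has the parity of $|\lambda|-|\nu|$ in $a$. The weight $d_\lambda$ is the universal orthogonal character evaluated on the same alphabet with one extra letter equal to $1$ [13]. By Littlewood's formula [16], that character is obtained from $S_\lambda$ by skewing with $\prod_{i\le j}(1-x_ix_j)$. The extra letter changes this product to $\prod_i(1+x_i)\prod_{i<j}(1-x_ix_j)$. Its Schur expansion [17, I.5, Ex. 9] gives

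$$d_\lambda=\sum_{\nu\text{ self-conjugate}}(-1)^{(|\nu|-\operatorname{rk}\nu)/2}\,s_{\lambda/\nu},$$

where $\operatorname{rk}\nu$ is the number of diagonal boxes of $\nu$.

**(A5) Torus braids** [18, 1]. For $(n,m)=1$,

$$\chi_\lambda(\delta_n^m)=\begin{cases}(-1)^k\,q^{m(n-1-2k)},&\lambda=(n-k,1^k),\\ a^{-m},&\lambda=\emptyset\quad(n\text{ even}),\\ 0,&\text{otherwise.}\end{cases}$$

**(A6) Explicit forms** [15]. The Hecke modules have a seminormal basis indexed by standard tableaux. In it, $\sigma_i$ only connects tableaux which differ by exchanging $i$ and $i+1$. Its diagonal entry is $q^d/[d]$, where $d$ is the content of $i+1$ minus the content of $i$. So the diagonal entries of $\sigma_1^{-1}\sigma_2\sigma_3$ are the products of those of its factors.

For $C_4$, the generators $\sigma_1$ and $\sigma_3$ act identically on $V_{(2,2)}$, and also on $V_\emptyset$, the skein module of tangles with four ends. These modules restrict to the $C_3$-modules $V_{(2,1)}$ and $V_{(1)}$. On $V_{(1)}$ each generator has eigenvalues $q$, $-q^{-1}$ and $a^{-1}$.

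## References

1. J.M.F. Labastida and E. Pérez, *A relation between the Kauffman and the HOMFLY polynomials for torus knots*, J. Math. Phys. 37 (1996) 2013; arXiv:q-alg/9507031.
2. A. Petrou and S. Hikami, *The HOMFLY–PT polynomial and HZ factorisation*, arXiv:2412.04933.
3. M. Mariño, *String theory and the Kauffman polynomial*, Comm. Math. Phys. 298 (2010) 613; arXiv:0904.1088.
4. A. Morozov, A. Popolitov and S. Shakirov, *Harer–Zagier formulas for knot matrix models*, arXiv:2102.11187.
5. A. Petrou and S. Hikami, *Braid twists and HZ factorisation via character expansion*, arXiv:2505.10629.
6. A. Petrou and S. Hikami, *A relation between the HOMFLY–PT and Kauffman polynomials via characters*, arXiv:2603.03628.
7. J. Dean, Algebr. Geom. Topol. 3 (2003) 435.
8. J. Franks and R.F. Williams, Trans. AMS 303 (1987) 97.
9. S. Lee, *Satellite knots obtained by twisting torus knots: hyperbolicity of twisted torus knots*, Int. Math. Res. Not. (2018) 785.
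10. W.B.R. Lickorish, *An Introduction to Knot Theory*, Springer, 1997.
11. K. Murasugi, *On closed 3-braids*, Mem. AMS 151 (1974).
12. J. Birman and H. Wenzl, Trans. AMS 313 (1989) 249; J. Murakami, Osaka J. Math. 24 (1987) 745.
13. H. Wenzl, Comm. Math. Phys. 133 (1990) 383.
14. V.F.R. Jones, Ann. of Math. 126 (1987) 335.
15. R. Leduc and A. Ram, Adv. Math. 125 (1997) 1.
16. K. Koike and I. Terada, J. Algebra 107 (1987) 466.
17. I.G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
18. M. Rosso and V. Jones, J. Knot Theory Ramifications 2 (1993) 97.
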